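\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tw}{Tw}
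\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cocone}{Cocone}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\laxlim}{laxlim}
\DeclareMathOperator*{\laxcolim}{laxcolim}

\title{Lax Bilimits via Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Christ, Dyckerhoff and Walde that, in a locally cocomplete $(\infty,2)$-category, the lax limit of a diagram is the same as its lax colimit and is preserved by every locally cocontinuous functor. In place of lax matrix multiplication, we use a characterization of lax limit cones which is visibly self-dual and absolute. It rests on a generation lemma which only has to be checked over $\Delta^0$ and $\Delta^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this article, we give a short proof of the following theorem of Christ, Dyckerhoff and Walde \cite{CDW}, which underlies their theory of lax additivity.

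\begin{thm*}[Corollary~\ref{cor:agree} and Theorem~\ref{thm:absolute}]
  Let $\CC$ be a locally cocomplete\footnote{That is, the hom-categories admit small colimits, and these are preserved by pre- and postcomposition with any $1$-morphism. A functor between two such $(\infty,2)$-categories is \emph{locally cocontinuous} if it preserves these colimits.} $(\infty,2)$-category, $S$ a small $\infty$-category and $\X\colon S\to\CC$ a diagram.
  \begin{itemize}
  \item The diagram $\X$ has a lax limit if and only if it has a lax colimit. In that case the map $\laxcolim\X\to\laxlim\X$ given by the unit matrix is an equivalence.
  \item This lax limit and this lax colimit are preserved by every locally cocontinuous functor.
  \end{itemize}
\end{thm*}

The earlier work closest to ours is the following:
\begin{itemize}
\item The only previous proof in this generality that we know of is the one in \cite[\S4]{CDW}, by a calculus of lax matrices. We take from it the unit matrix, which is part of the statement, and the idea of obtaining the colimit cocone by factoring this matrix through the limit cone.
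\item For ordinary bicategories, the theorem belongs to the theory of collages of Street \cite{Street} and Carboni--Kasangian--Walters \cite{CKW}; see Garner--Shulman \cite[\S15]{GS} for absoluteness. The idea that the projections are right adjoint to the inclusions comes from that theory.
\item Ramzi \cite[\S1]{Ramzi} studies how oplax colimits interact with left adjoints in locally cocomplete $(\infty,2)$-categories which are themselves cocomplete. As we do, he detects adjoints on hom-categories.
\item Ben-Moshe \cite{BM} identifies limits and colimits of space-indexed diagrams of $\infty$-categories with prescribed colimits, using a universal property of iterated spans.
\end{itemize}

\subsection{From sums to generators}

A classical direct sum is described by the equations $p_ti_s=\delta_{ts}$ and $\sum_s i_sp_s=1$. The first is easy to categorify. The second is expensive. In \cite{CDW} the sum becomes a colimit over the twisted arrow category of $S$, whose construction requires composition to be coherently dinatural in the middle variable. This operation is then extended to a multiplication of matrices, which has to be shown associative and unital, naturally in all indices.

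Our observation is that the sum never has to be formed. It is enough to know that $i_s$ is left adjoint to $p_s$, and that the identity can be built from the summands by colimits \emph{in some way}. These two conditions are properties of individual morphisms, so they involve no coherence data. Table~\ref{table} compares the approaches; the brackets $\langle-\rangle$ denote closure under colimits and $U$ is the unit matrix.

\begin{table}[ht]
  \renewcommand{\arraystretch}{1.7}
  \centering\small
  \begin{tabular}{llll}
    & classical & matrix calculus & this article\\ \hline
    1) & $p_ti_s=\delta_{ts}$ & $P\circ I\simeq U$ & $P\circ I\simeq U$\\
    2) & $\sum_s i_sp_s=1$ & $\colim_{f\colon s\to t} i_t\X_fp_s\simeq\id$ & $i_s\dashv p_s$ and $\id:\langle i_t\X_fp_s\rangle$\\
    3) & write down an inverse & associativity and unit laws & check on generators
  \end{tabular}
  \caption{The defining conditions, and how they yield the universal property}
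  \label{table}
\end{table}

\subsection{Outline}

The proof has two steps. Lemma~\ref{lem:generation} shows that free sections generate a lax limit of cocomplete $\infty$-categories. Proposition~\ref{prop:splitting} deduces that the conditions in the last column of Table~\ref{table} characterize lax limit cones, by the argument on generators familiar from the recognition of presheaf categories \cite[\S5.1.6]{HTT}. The theorem follows because these conditions are self-dual and preserved by locally cocontinuous functors.

Two standard facts, on relative Kan extensions and on units of adjunctions, are proved in Appendix~\ref{app}. No result of \cite{CDW} is used.

\section{Semiadditive 1-categories}

We first run the argument one categorical level down. This section only serves as a guide.

\begin{lem}
  Let $\A$ be a category enriched in commutative monoids. Let $p_s\colon x\to x_s$ and $i_s\colon x_s\to x$, for $1\le s\le n$, satisfy $p_ti_s=\delta_{ts}$. Then $(p_s)$ is a product cone if and only if $1_x$ lies in the submonoid of $\A(x,x)$ generated additively by the $i_sp_s$.
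\end{lem}

\begin{proof}
  The additive map $\Phi\colon\A(y,x)\to\prod_s\A(y,x_s)$ sends $i_sg$ to the tuple with $g$ in position $s$ and zeroes elsewhere. Such tuples generate the target, so $\Phi$ is surjective. If $1_x$ lies in the stated submonoid, then each $h=1_x\circ h$ has the form $\sum_s i_sg_s$ and is therefore determined by $\Phi(h)=(g_s)$. Conversely, $\Phi(1_x)$ lies in the submonoid generated by the $\Phi(i_sp_s)$, and if $\Phi$ is bijective we may remove $\Phi$ from this statement.
\end{proof}

The condition on $1_x$ is self-dual and is preserved by additive functors. Hence $x$ is also a coproduct, and both universal properties are absolute.

\section{Preliminaries}

As in \cite{CDW}, we write $x:A$ for an object of $A$. Colimits are always small, but $\infty$-categories and their mapping spaces may be large. For objects $a_j$ of a cocomplete $\infty$-category, $\langle a_j\rangle$ denotes the smallest full subcategory which contains them and is closed under colimits. A cocontinuous functor $\Phi$ sends $\langle a_j\rangle$ into $\langle\Phi a_j\rangle$.

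\subsection{\texorpdfstring{$(\infty,2)$}{(infinity,2)}-categories}

An $(\infty,2)$-category $\CC$ is an $\infty$-category enriched in $\Cat$. We use only the following part of its structure.
\begin{itemize}
\item There is a hom-functor $\CC(-,-)\colon\CC_1^\op\times\CC_1\to\Cat$, where $\CC_1$ is the underlying $\infty$-category.
\item For each \emph{fixed} object $L$, the composition $\CC(T,L)\times\CC(L,Z)\to\CC(T,Z)$ is natural in $T:\CC_1^\op$ and $Z:\CC_1$. It is associative and unital up to equivalences natural in the outer variables.
\item There is a homotopy $2$-category, in which adjunctions are defined by a unit, a counit and the triangle identities.
\end{itemize}
Functors of $(\infty,2)$-categories respect this structure. We write $\CC^\op$ for the result of reversing the $1$-morphisms but not the $2$-morphisms. An adjunction $i\dashv p$ in $\CC$ is the same as an adjunction $p\dashv i$ in $\CC^\op$ with the same unit.

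\subsection{Lax limits and colimits}
\label{subsec:lax}

Let $\Y\colon B\to\Cat$ be a diagram with coCartesian fibration $q\colon\int\Y\to B$. For an $\infty$-category $K$ over $B$ we put
\[
  \Gamma(K)=\Fun_B\bigl(K,\textstyle\int\Y\bigr).
\]
The lax limit of $\Y$ is the $\infty$-category of sections $\laxlim\Y=\Gamma(B)$. Thus a section $y$ has components $y_b:\Y_b$ and structure maps $\Y_fy_b\to y_c$ for $f\colon b\to c$.

For a diagram $\X\colon S\to\CC$, the $\infty$-categories of lax cones and lax cocones with vertex $T$, and that of lax matrices, are
\begin{gather*}
  \Cone(T)=\laxlim_{t:S}\CC(T,\X_t),\qquad
  \Cocone(T)=\laxlim_{s:S^\op}\CC(\X_s,T),\\
  \Mat(\X)=\laxlim_{(s,t):S^\op\times S}\CC(\X_s,\X_t).
\end{gather*}

\begin{defi}
  A cone $P=(p_t):\Cone(L)$ is a \emph{lax limit cone} if
  \[
    P\circ-\colon\CC(T,L)\longrightarrow\Cone(T)
  \]
  is an equivalence for every $T:\CC$. A cocone $I=(i_s):\Cocone(L)$ is a \emph{lax colimit cocone} if $-\circ I\colon\CC(L,T)\to\Cocone(T)$ is an equivalence for every $T$, that is, if $I$ is a lax limit cone for $\X^\op\colon S^\op\to\CC^\op$.
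\end{defi}

Composing a cone and a cocone through their common vertex $L$ gives a matrix $P\circ I$ with entries $p_ti_s$; this involves no colimit. Currying sections identifies $\Mat(\X)$ with $\laxlim_{s:S^\op}\Cone(\X_s)$. Under this identification, the functor
\begin{equation}
  \label{eq:lift}
  P\circ-\colon\Cocone(L)\longrightarrow\Mat(\X)
\end{equation}
is induced by the natural transformation $P\circ-\colon\CC(\X_s,L)\to\Cone(\X_s)$. Hence \eqref{eq:lift} is an equivalence whenever $P$ is a lax limit cone.

\section{Free sections}

In this section, $B$ is a small $\infty$-category and $\Y\colon B\to\Cat$ is a diagram of cocomplete $\infty$-categories and cocontinuous functors. Then $\laxlim\Y$ is cocomplete, with colimits computed pointwise; see \ref{K1} in Appendix~\ref{app}.

\begin{defi}
  Let $\pi\colon W\to B$ be a left fibration with small fibers and let $\alpha:\Gamma(W)$. A \emph{fiberwise colimit} of $\alpha$ is a section $y$ together with a map $\theta\colon\alpha\to\pi^*y$ which, for each $b:B$, exhibits $y_b$ as the colimit of $\alpha|_{W_b}\colon W_b\to\Y_b$.
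\end{defi}

This is the relative left Kan extension of $\alpha$ along $\pi$. By Lemma~\ref{lem:kan}\ref{it:kan-fib}, it exists and corepresents $z\mapsto\Map(\alpha,\pi^*z)$; in particular it is unique.

\begin{con}
  Let $b:B$ and $a:\Y_b$, and consider the left fibration $\pi\colon B_{b/}\to B$. Let $\tilde a:\Gamma(B_{b/})$ be the lift $f\mapsto\Y_fa$, which sends $\id_b$ to $a$ and all arrows to coCartesian arrows. By Lemma~\ref{lem:kan}\ref{it:kan-slice}, for any section $y$, a map $\eta\colon a\to y_b$ extends uniquely to a map $\theta\colon\tilde a\to\pi^*y$. We say that $\eta$ \emph{exhibits $y$ as free on $a$} if $(y,\theta)$ is a fiberwise colimit. We denote this free section by $b_!a$, so that
  \[
    (b_!a)_c\simeq\colim_{f:B(b,c)}\Y_fa.
  \]
  Free sections have the following two properties.
  \begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} For every section $z$, evaluating at $b$ and precomposing with $\eta$ gives an equivalence
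    \[
      \Map(b_!a,z)\simeq\Map(\tilde a,\pi^*z)\simeq\Map(a,z_b).
    \]
  \item\label{F2} Let $\phi\colon\Y\to\Y'$ be a natural transformation of such diagrams with cocontinuous components. If $\eta$ exhibits $y$ as free on $a$, then $\phi\eta$ exhibits $\phi y$ as free on $\phi a$. Indeed, $\phi$ preserves coCartesian arrows and colimits in the fibers.
  \end{enumerate}
\end{con}

\begin{exa}
  \label{exa:arrow}
  Let $B=\Delta^1$, so that $\Y$ is a functor $F\colon\Y_0\to\Y_1$. Then $0_!a=(a,Fa)$ and $1_!a'=(\emptyset,a')$, and any section $y$ is a pushout of the form
  \[
    0_!y_0\longleftarrow 1_!(Fy_0)\longrightarrow 1_!y_1.
  \]
\end{exa}

The general case reduces to this computation.

\begin{lem}
  \label{lem:generation}
  Every section $y:\laxlim\Y$ lies in $\G=\langle\, c_!(\Y_fy_b)\mid f\colon b\to c \text{ in } B\,\rangle$.
\end{lem}

\begin{proof}
  Call a small $\infty$-category $K$ \emph{good} if, for every $u\colon K\to B$, the functor
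  \[
    H_u\colon z\longmapsto\Map_{\Gamma(K)}(u^*y,u^*z)
  \]
  on $\laxlim\Y$ is corepresented by an object of $\G$. Since $y$ corepresents $H_{\id_B}$, it suffices to show that every $K$ is good.

  The point is good: $\Map(y_b,z_b)$ is corepresented by $b_!y_b$, which is the generator belonging to $f=\id_b$.

  The arrow $\Delta^1$ is good. If $u$ picks out $f\colon b\to c$, then a map $u^*y\to u^*z$ is a commutative square in $\int\Y$, so that, naturally in $z$,
  \[
    H_u(z)\simeq\Map(y_b,z_b)\times_{\Map(\Y_fy_b,\,z_c)}\Map(y_c,z_c).
  \]
  By \ref{F1} and the Yoneda lemma, this is corepresented by the pushout of a span $b_!y_b\leftarrow c_!(\Y_fy_b)\to c_!y_c$.

  A colimit $K=\colim_jK_j$ of good $\infty$-categories is good. Indeed, $\Gamma(K)\simeq\lim_j\Gamma(K_j)$, and hence $H_u\simeq\lim_jH_{u|K_j}$. By the Yoneda lemma, the objects corepresenting the $H_{u|K_j}$ form a diagram in $\G$, and its colimit corepresents $H_u$.

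  Finally, every small $\infty$-category is a colimit of simplices, and $\Delta^n\simeq\Delta^1\amalg_{\Delta^0}\dots\amalg_{\Delta^0}\Delta^1$ in $\Cat$ for $n\geq1$.
\end{proof}

\section{Lax bilimits}

In this section, $\CC$ is a locally cocomplete $(\infty,2)$-category and $\X\colon S\to\CC$ is a diagram indexed by a small $\infty$-category. The previous section then applies to the diagrams defining $\Cone(T)$, $\Cocone(T)$ and $\Mat(\X)$. We begin with the unit matrix of \cite[\S4]{CDW}.

\begin{con}
  \label{con:unit}
  Let $\pi\colon\Tw(S)\to S^\op\times S$ be the left fibration classified by $S(-,-)$. The natural transformation $S(s,t)\to\CC(\X_s,\X_t)$, $f\mapsto\X_f$, amounts to a lift $\alpha:\Gamma(\Tw(S))$ which sends all arrows to coCartesian arrows. The \emph{unit matrix} $U:\Mat(\X)$ is the fiberwise colimit $\theta\colon\alpha\to\pi^*U$. Its entries are
  \[
    U_{ts}\simeq\colim_{f:S(s,t)}\X_f.
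  \]
  We write $\eta_s\colon\id_{\X_s}\to U_{ss}$ for the component of $\theta$ at $\id_s$.

  Over $\{s\}\times S$, the fibration $\pi$ restricts to $S_{s/}\to S$, and $\alpha$ restricts to $\tilde a$ for $a=\id_{\X_s}$. So, by definition, $\eta_s$ exhibits the column $U_{\bullet s}:\Cone(\X_s)$ as free on $\id_{\X_s}$.
\end{con}

\begin{defi}
  A \emph{splitting} of $\X$ consists of an object $L$, a cone $P:\Cone(L)$, a cocone $I:\Cocone(L)$ and an equivalence $P\circ I\simeq U$, such that
  \begin{enumerate}[label=(S\arabic*)]
  \item\label{S1} for each $s:S$, the map $\eta_s\colon\id_{\X_s}\to U_{ss}\simeq p_si_s$ is the unit of an adjunction $i_s\dashv p_s$;
  \item\label{S2} the identity $\id_L$ lies in $\langle\, i_t\X_fp_s\mid f\colon s\to t\text{ in }S\,\rangle\subseteq\CC(L,L)$.
  \end{enumerate}
\end{defi}

\begin{rem}
  \label{rem:dual}
  Replacing $\X$ by $\X^\op\colon S^\op\to\CC^\op$ in Construction~\ref{con:unit} only swaps the two factors of $S^\op\times S$, and gives the same $U$ and the same $\eta_s$. Conditions \ref{S1} and \ref{S2} read the same in $\CC^\op$ once $P$ and $I$ are exchanged. Thus $(P,I)$ is a splitting of $\X$ if and only if $(I,P)$ is a splitting of $\X^\op$.
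\end{rem}

\begin{prop}
  \label{prop:splitting}
  Let $P:\Cone(L)$ and $I:\Cocone(L)$ be equipped with an equivalence $P\circ I\simeq U$. The following are equivalent:
  \begin{enumerate}
  \item\label{it:lim} $P$ is a lax limit cone;
  \item\label{it:split} $(P,I)$ is a splitting;
  \item\label{it:colim} $I$ is a lax colimit cocone.
  \end{enumerate}
  Moreover, every lax limit cone and every lax colimit cocone of $\X$ is part of a splitting.
\end{prop}

\begin{proof}
  For $T:\CC$, write $\Phi_T=P\circ-\colon\CC(T,L)\to\Cone(T)$. This functor is cocontinuous, since colimits of cones are pointwise. For $g\colon T\to\X_s$ we have $\Phi_T(i_sg)\simeq U_{\bullet s}\circ g$. The column $U_{\bullet s}$ is free on the identity, so \ref{F2}, applied to $-\circ g$, shows that $\eta_sg$ exhibits
  \begin{equation}
    \label{eq:free}
    \Phi_T(i_sg)\simeq s_!g.
  \end{equation}
  By \ref{F1}, for every $h\colon T\to L$, the second map in
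  \begin{equation}
    \label{eq:maps}
    \Map(i_sg,h)\xrightarrow{\ \Phi_T\ }\Map\bigl(\Phi_T(i_sg),\Phi_T(h)\bigr)\xrightarrow{\ \simeq\ }\Map(g,p_sh)
  \end{equation}
  is an equivalence. The composite is $\beta\mapsto p_s\beta\circ\eta_sg$. Hence, by Lemma~\ref{lem:unit}, condition \ref{S1} holds if and only if the first map in \eqref{eq:maps} is an equivalence for all $s$, $T$, $g$ and $h$.

  \ref{it:lim}$\Rightarrow$\ref{it:split}. Each $\Phi_T$ is fully faithful, which gives \ref{S1}. The equivalence $\Phi_L$ sends $\id_L$ to $P$ and, by \eqref{eq:free}, sends $i_t\X_fp_s$ to $t_!(\X_fp_s)$. So \ref{S2} is Lemma~\ref{lem:generation} for the section $P$.

  \ref{it:split}$\Rightarrow$\ref{it:lim}. Consider those $k:\CC(T,L)$ for which $\Map(k,h)\to\Map(\Phi_Tk,\Phi_Th)$ is an equivalence for all $h$. They are closed under colimits, and by \ref{S1} they include all $i_tg$. Applying the cocontinuous functor $-\circ k$ to \ref{S2} shows that an arbitrary $k$ lies in $\langle i_t\X_fp_sk\rangle$. Therefore $\Phi_T$ is fully faithful. Its essential image is then closed under colimits, and contains all free sections by \eqref{eq:free}. By Lemma~\ref{lem:generation}, it is all of $\Cone(T)$.

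  The equivalence of \ref{it:split} and \ref{it:colim} follows by Remark~\ref{rem:dual}.

  For the last assertion, let $P$ be any lax limit cone. Since \eqref{eq:lift} is an equivalence, there is a cocone $I$ with $P\circ I\simeq U$, and we have just shown that $(P,I)$ is a splitting. The case of a lax colimit cocone is dual.
\end{proof}

\begin{cor}
  \label{cor:agree}
  The diagram $\X$ has a lax limit if and only if it has a lax colimit. If $P:\Cone(L)$ is a lax limit cone and $J:\Cocone(L')$ is a lax colimit cocone, then the map $c\colon L'\to L$ determined by $P\circ(c\circ J)\simeq U$ is an equivalence.
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:splitting}, either one exists precisely when $\X$ has a splitting. The same proposition, applied to $I=c\circ J$, shows that $c\circ J$ is a lax colimit cocone. Since $J$ is one too, $-\circ c\colon\CC(L,T)\to\CC(L',T)$ is an equivalence for all $T$. Hence $c$ is an equivalence.
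\end{proof}

\begin{thm}
  \label{thm:absolute}
  A locally cocontinuous functor $F\colon\CC\to\CC'$ between locally cocomplete $(\infty,2)$-categories preserves lax limit cones and lax colimit cocones.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:splitting}, it suffices to show that $F$ sends a splitting $(P,I)$ of $\X$ to a splitting of $F\X$. The functor $F$ carries the lift $\alpha$ for $\X$ to the one for $F\X$, and it preserves fiberwise colimits. So it carries $U$ and the $\eta_s$ to their counterparts for $F\X$, and $FP\circ FI\simeq F(P\circ I)$ is the unit matrix of $F\X$. Condition \ref{S1} is preserved because every functor preserves adjunctions. Condition \ref{S2} is preserved because $\CC(L,L)\to\CC'(FL,FL)$ is cocontinuous.
\end{proof}

\begin{exa}
  Let $S=\Delta^1$, with nonidentity arrow $f$. By Example~\ref{exa:arrow}, condition \ref{S2} is witnessed by a single pushout
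  \[
    \id_L\simeq i_0p_0\amalg_{i_1\X_fp_0}i_1p_1.
  \]
  This is the formula for the row-by-column product over $\Delta^1$ in \cite[\S4]{CDW}.
\end{exa}

\appendix

\section{Two lemmas from (2-)category theory}
\label{app}

\subsection{About relative Kan extensions}

Let $B$ be small, let $\Y\colon B\to\Cat$ be a diagram of cocomplete $\infty$-categories and cocontinuous functors, and let $q$ and $\Gamma$ be as in \S\ref{subsec:lax}. We use the following general results on relative colimits.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} A cocone in a fiber $\Y_b$ is a $q$-colimit if and only if it is a colimit in $\Y_b$ \cite[Proposition~4.3.1.10]{HTT}. Relative colimits in functor categories are formed pointwise \cite[Lemma~3.2.2.9]{HA}, so $\Gamma(B)$ has colimits and they are pointwise.
\item\label{K2} Both the existence of a $q$-colimit and the property of being one can be tested after restriction along a cofinal functor \cite[Propositions~4.3.1.7 and~4.3.1.8]{HTT}.
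\item\label{K3} Let $M$ be an $\infty$-category over $B$ and $M^0\subseteq M$ a full subcategory. An object of $\Gamma(M)$ is a \emph{$q$-left Kan extension} from $M^0$ if its value at each $m$ is the $q$-colimit of its restriction to $M^0\times_MM_{/m}$. If the required $q$-colimits exist for every object of $\Gamma(M^0)$, then every such object has a unique $q$-left Kan extension, and this defines a left adjoint to the restriction $\Gamma(M)\to\Gamma(M^0)$ \cite[Propositions~4.3.2.15 and~4.3.2.17]{HTT}.
\end{enumerate}

\begin{lem}
  \label{lem:kan}
  \leavevmode
  \begin{enumerate}
  \item\label{it:kan-fib} Let $\pi\colon W\to B$ be a left fibration with small fibers. Every $\alpha:\Gamma(W)$ has a fiberwise colimit. For any fiberwise colimit $(y,\theta)$ and any section $z$, the map $\theta$ induces an equivalence $\Map(y,z)\simeq\Map(\alpha,\pi^*z)$.
  \item\label{it:kan-slice} For $a:\Y_b$, there is a unique $\tilde a:\Gamma(B_{b/})$ which sends $\id_b$ to $a$ and all arrows to coCartesian arrows. For any $\beta:\Gamma(B_{b/})$, evaluation is an equivalence $\Map(\tilde a,\beta)\simeq\Map(a,\beta(\id_b))$.
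  \end{enumerate}
\end{lem}

\begin{proof}
  For \ref{it:kan-fib}, let $M=(W\times\Delta^1)\amalg_{W\times\{1\}}B$ be the mapping cylinder of $\pi$, viewed over $B$, and let $M^0=W\times\{0\}$. Then $\Gamma(M)$ is the $\infty$-category of triples $(\alpha,\,y,\,\theta\colon\alpha\to\pi^*y)$. For $b:B$ we have $M^0\times_MM_{/b}\simeq W\times_BB_{/b}$. The inclusion of the fiber $W_b$ into this $\infty$-category has a left adjoint, given by transport, and is therefore cofinal. By \ref{K1} and \ref{K2}, the $q$-colimits required in \ref{K3} exist, and a triple is a $q$-left Kan extension exactly when it is a fiberwise colimit. For such a triple, \ref{K3} gives
  \[
    \Map(y,z)\simeq\Map\bigl((\alpha,y,\theta),(\pi^*z,z,\id)\bigr)\simeq\Map(\alpha,\pi^*z).
  \]

  For \ref{it:kan-slice}, apply \ref{K3} to $M=B_{b/}$ and the full subcategory $M^0$ on its initial object $\id_b$. Each $M^0\times_MM_{/f}$ is a point, and a $q$-colimit indexed by a point is a coCartesian arrow. So the $q$-left Kan extensions exist, and they are the lifts which send each $\id_b\to f$ to a coCartesian arrow. By cancellation, such lifts send all arrows to coCartesian arrows.
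\end{proof}

\subsection{About units of adjunctions}

\begin{lem}
  \label{lem:unit}
  Let $i\colon X\to L$ and $p\colon L\to X$ be $1$-morphisms in an $(\infty,2)$-category. A $2$-morphism $\eta\colon\id_X\to pi$ is the unit of an adjunction $i\dashv p$ if and only if
  \[
    \Map(ig,h)\longrightarrow\Map(g,ph),\qquad\beta\longmapsto p\beta\circ\eta g,
  \]
  is an equivalence for all $T$, all $g\colon T\to X$ and all $h\colon T\to L$.
\end{lem}

\begin{proof}
  An adjunction $i\dashv p$ induces adjunctions $(i\circ-)\dashv(p\circ-)$ of hom-categories, which gives one direction. Conversely, the case $(g,h)=(p,\id_L)$ yields $\varepsilon\colon ip\to\id_L$ with $p\varepsilon\circ\eta p\simeq\id_p$. In the case $(g,h)=(\id_X,i)$, the map $\varepsilon i\circ i\eta$ is sent to
  \[
    p\varepsilon i\circ pi\eta\circ\eta\simeq p\varepsilon i\circ\eta pi\circ\eta\simeq\eta,
  \]
  and so is $\id_i$. Hence $\varepsilon i\circ i\eta\simeq\id_i$.
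\end{proof}

\end{document}
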